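\documentclass{article}
\usepackage{amsmath,amsfonts,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newenvironment{remarks}{\begin{trivlist}\item[]{\bf Remarks.}}{\end{trivlist}}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof.}}{\hfill$\Box$\end{trivlist}}
\newcommand{\me}{{\mathbb E}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\dd}{{\rm d}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{NEVEU'S PROCESS AS A UNIVERSAL LIMIT OF INFINITE MEAN BRANCHING PROCESSES FOR LARGE INITIAL STATE}

\begin{abstract}
General (Crump--Mode--Jagers) branching processes with infinite mean are studied as the number of ancestors tends to infinity. Let $\theta(x)$ be the Malthusian parameter of the reproduction law truncated at $x$. Under a doubling condition on the ages at childbearing, the population size converges, after a deterministic change of time and space, to Neveu's continuous-state branching process if and only if $\theta$ is slowly varying. The genealogy then converges to the Bolthausen--Sznitman coalescent. The time change is unnecessary exactly when $\theta(x)\sim\kappa\log x$. For Markov and Bellman--Harris processes the criterion says that the truncated offspring mean is slowly varying. The offspring distribution need not belong to the domain of attraction of a stable law, and the process may explode.

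\vspace{2mm}
\noindent Keywords: Bellman--Harris process; Bolthausen--Sznitman coalescent; Crump--Mode--Jagers process; infinite mean; Malthusian parameter; Neveu's continuous-state branching process; slow variation

\vspace{2mm}
\noindent 2020 Mathematics Subject Classification: Primary 60J80; 60F05. Secondary 60J90; 60K05
\end{abstract}

\section{Introduction}
A population is founded at time $0$ by $n$ newborn individuals. Every individual bears children at the ages $\sigma_1\le\sigma_2\le\cdots$ given by its own independent copy of a point process $\xi$ on $(0,\infty)$. The number $\xi(t)$ of points in $(0,t]$ is assumed to be finite. Let $Z_t^{(n)}\in\nz\cup\{\infty\}$ be the number of individuals born during $[0,t]$, and put $Z_t:=Z_t^{(1)}$. This is the general branching process of Crump, Mode and Jagers \cite{jagers}. If all children are born together, at an age that is independent of their number, it is a Bellman--Harris process. If this age is moreover exponentially distributed, the living individuals form a Markov branching process.

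M\"ohle and Vetter \cite{mv} studied the Markov case as $n\to\infty$. Their motivation was the fixation line of the Bolthausen--Sznitman coalescent \cite{bs}, a branching process with infinite mean that converges to Neveu's process \cite{neveu}, as shown in \cite{km}. For an offspring generating function $f$ with infinite mean put $L(x):=x(1-f(1-1/x))$. Lemma 2 of \cite{mv} shows that the population size is attracted, at every positive time, by a stable law of index less than one if and only if $L(x)/\log x$ has a limit $A\in(0,\infty)$. Theorem 3 of \cite{mv} gives a limit of Neveu type if in addition $L(x)-A\log x$ converges. The cases $A=0$ and $A=\infty$ are left open there.

Other work on the Markov case with infinite mean concerns large times \cite{grey,fm} or times close to explosion \cite{hjp}. Without the Markov property, limits for many ancestors are known near criticality \cite{sagitov}. For infinite mean, attention has centred on whether the process explodes \cite{amini,komjathy}, and Komj\'athy \cite{komjathy} lists the behaviour of the non-explosive processes as largely open. Neveu's process and the Bolthausen--Sznitman coalescent also arise in models with regulation or selection \cite{schweinsberg,bbs}. There, as in the basic example of \cite{mv}, they come from reproduction events whose size has a tail of order $1/x$.

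We show that neither such a tail nor the Markov property is needed. What matters is the growth rate $\theta(x)$ that the population has while its size is about $x$. If $\theta$ is slowly varying and time is measured by $\log\theta$, then the limit is Neveu's process. Slow variation is also necessary (Theorem \ref{main1}). The genealogy converges on the same clock to the Bolthausen--Sznitman coalescent (Theorem \ref{main2}). The setting of \cite{mv} is the one in which this clock is proportional to real time (Theorem \ref{main3}). To our knowledge Theorems \ref{main1} and \ref{main2} are new, outside that setting, even for Markov processes.

For Markov processes the forward and backward equations combine to an identity which says that changing the argument of the generating function amounts to a shift in time. This identity underlies Lemma 2 of \cite{mv}. Our main step, Lemma \ref{transfer}, is an asymptotic substitute for it in the general model. Identifying the local profile of a solution through a linear convolution equation is an idea familiar from the finite mean theory, see Durrett and Liggett \cite{dl}. The upper and lower limits used below are those of Barles and Perthame \cite{bp}.

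Throughout, $F(s,t):=\me(s^{Z_t})$ for $s\in[0,1)$, with $s^\infty:=0$. For regular variation we refer to \cite{bgt}. Unspecified limits are taken as $n\to\infty$.

\section{Results}
For $x\ge1$ and $t\ge0$ define
\[
L(x,t)\ :=\ x\,\me\big(1-(1-1/x)^{\xi(t)}\big).
\]
This is a smooth version of the truncated mean $\me(\xi(t)\wedge x)$. It is non-decreasing in both variables and tends to $\me(\xi(t))$ as $x\to\infty$.

\vspace{2mm}
{\bf Assumption A.} $\me(\xi(t))=\infty$ for all $t>0$, and there are constants $0<p\le q$ and $C_0,t_*>0$ such that, for all $x\ge1$, $u\ge1$ and $t>0$,
\begin{equation}\label{doubling}
L(x,ut)\le C_0u^qL(x,t),\qquad\mbox{and}\qquad L(x,ut)\ge C_0^{-1}u^pL(x,t)\quad\mbox{if }ut\le t_*.
\end{equation}

Assumption A is in force in the whole article. For Bellman--Harris processes (\ref{doubling}) concerns only the lifetime distribution near $0$, see Corollary \ref{bh}. For all large $x$ the equation
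\begin{equation}\label{malthus}
\int_0^\infty e^{-\theta(x)t}\,L(x,\dd t)\ =\ 1
\end{equation}
has a unique solution $\theta(x)>0$, which we call the \emph{truncated Malthusian parameter}. The function $\theta$ is continuous and non-decreasing, and $\theta(x)\to\infty$ as $x\to\infty$.

\subsection{The slowly varying case}
Let $X=(X_\tau)_{\tau\ge0}$ be Neveu's process, that is, the Markov process with $X_0=1$ and
\[
\me(e^{-\lambda X_{\tau+s}}\,|\,X_\tau)\ =\ \exp(-X_\tau\lambda^{e^{-s}}),\qquad\lambda,\tau,s\ge0.
\]
By the $\alpha$-stable law we mean the law with Laplace transform $\exp(-\lambda^\alpha)$.

\begin{theorem}\label{main1}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\theta$ is slowly varying.
\item[(ii)] There exist times $t_n(\tau)\ge0$ and constants $a_n(\tau)>0$ such that the finite-dimensional distributions of $(Z^{(n)}_{t_n(\tau)}/a_n(\tau))_{\tau>0}$ converge to those of $(X_\tau)_{\tau>0}$.
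\item[(iii)] For every $\varepsilon\in(0,1)$ there exist $\alpha\in(1-\varepsilon,1)$, times $t_n\ge0$ and constants $a_n>0$ such that $Z^{(n)}_{t_n}/a_n$ converges in distribution to the $\alpha$-stable law.
\end{enumerate}
If (i) holds, then the convergence in (ii) holds whenever, for all $\tau>0$,
\begin{equation}\label{clock}
\frac{\theta(a_n(\tau))}{\theta(n)}\ \to\ e^\tau\qquad\mbox{and}\qquad n\big(1-F(1-1/a_n(\tau),t_n(\tau))\big)\ \to\ 1.
\end{equation}
For all constants $a_n(\tau)$ with the first property there exist times $t_n(\tau)$ with the second, and these satisfy
\begin{equation}\label{times}
t_n(\tau)\ \sim\ \int_n^{a_n(\tau)}\frac{\dd x}{x\,\theta(x)}.
\end{equation}
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item[1.] (Explosion) The process may explode. The theorem includes the statement that $\pr(Z^{(n)}_{t_n(\tau)}=\infty)\to0$.
\item[2.] (The clock) The times $t_n(\tau)$ may tend to $0$, to a constant or to $\infty$. Relation (\ref{times}) gives their first order only. Once $a_n(\tau)$ is chosen, (\ref{clock}) determines $t_n(\tau)$ up to $o(1/\theta(n))$.
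\end{enumerate}
\end{remarks}

The Bolthausen--Sznitman coalescent is the partition-valued Markov chain in which, when there are $i$ blocks, any $j\ge2$ given blocks merge at rate $(j-2)!\,(i-j)!/(i-1)!$. In the next statement every individual counts as one of its own ancestors.

\begin{theorem}\label{main2}
Suppose that $\theta$ is slowly varying and that (\ref{clock}) holds. Fix $\tau>0$ and $d\in\nz$, and sample $d$ individuals independently and uniformly from those born up to time $t_n(\tau)$. For $s\in(0,\tau)$ let $\Pi^{(n)}_s$ be the partition of $\{1,\ldots,d\}$ in which two indices share a block if the corresponding individuals have a common ancestor born after time $t_n(\tau-s)$. Then the finite-dimensional distributions of $(\Pi^{(n)}_s)_{0<s<\tau}$ converge to those of the Bolthausen--Sznitman coalescent started from $d$ singletons.
\end{theorem}

\subsection{The case without time change}
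\begin{theorem}\label{main3}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] For every $t>0$ there exist $\alpha(t)\in(0,1)$ and constants $a_n(t)>0$ such that $Z_t^{(n)}/a_n(t)$ converges in distribution to the $\alpha(t)$-stable law.
\item[(ii)] The limit $\kappa:=\lim_{x\to\infty}\theta(x)/\log x$ exists and belongs to $(0,\infty)$.
\end{enumerate}
In this case $\alpha(t)=e^{-\kappa t}$. For large $n$ one may define $a_n(t)$ by $F(1-1/a_n(t),t)=1-1/n$. Then $\log a_n(t)\sim e^{\kappa t}\log n$, the finite-dimensional distributions of $(Z_t^{(n)}/a_n(t))_{t>0}$ converge to those of $(X_{\kappa t})_{t>0}$, and Theorem \ref{main2} holds with $t_n(\tau)=\tau/\kappa$.
\end{theorem}

\subsection{The Bellman--Harris case and examples}
Consider a Bellman--Harris process whose offspring number $N$ has generating function $f$ and whose lifetimes have distribution function $G$. Here $L(x,t)=L(x)G(t)$ with $L(x)=x(1-f(1-1/x))$, so that (\ref{malthus}) reads $L(x)\int_0^\infty e^{-\theta(x)t}G(\dd t)=1$.

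\begin{corollary}\label{bh}
Suppose that $\me(N)=\infty$, that $G(0)=0<G(t)$ for $t>0$, and that
\begin{equation}\label{gcond}
\limsup_{t\to0}\frac{G(2t)}{G(t)}<\infty\qquad\mbox{and}\qquad\liminf_{t\to0}\frac{G(ut)}{G(t)}>1\quad\mbox{for some }u>1.
\end{equation}
\begin{enumerate}
\item[a)] Assumption A holds, and $\theta$ is slowly varying if and only if $L$ is.
\item[b)] With the same times and constants, Theorems \ref{main1}--\ref{main3} hold also for the living individuals, whose number is set to $\infty$ when $Z_t^{(n)}=\infty$.
\item[c)] Let $G$ be regularly varying at $0$ with index $\beta>0$. Then the first relation in (\ref{clock}) is equivalent to $L(a_n(\tau))/L(n)\to e^{\beta\tau}$. Condition (ii) of Theorem \ref{main3} holds if and only if $L(x)G(1/\log x)$ has a limit $c\in(0,\infty)$ as $x\to\infty$, and then $\kappa=(c\,\Gamma(1+\beta))^{1/\beta}$.
\end{enumerate}
\end{corollary}

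For exponential lifetimes with rate $a$ we have $\beta=1$ and $\theta(x)=a(L(x)-1)$, so $\kappa=aA$, as in \cite{mv}. In the two cases $A=0$ and $A=\infty$, Neveu's process still appears, on a different time scale, if $L$ is slowly varying. Otherwise it appears on no time scale.

\begin{example}\rm
Let $G(t)\sim c_1t^\beta$ as $t\to0$ and $L(x)\sim c_2(\log x)^{\mu\beta}$ as $x\to\infty$, with $\mu>0$. Then $\theta(x)\sim k(\log x)^\mu$, where $k:=(c_1c_2\Gamma(1+\beta))^{1/\beta}$, and we may take $a_n(\tau)=n^{e^{\tau/\mu}}$. The table shows the three regimes given by (\ref{times}).
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
Exponent & $\mu<1$ & $\mu=1$ & $\mu>1$\\
\hline\hline
$t_n(\tau)\sim$ & $\frac{e^{\tau(1-\mu)/\mu}-1}{k(1-\mu)}(\log n)^{1-\mu}$ & $\tau/k$ & $\frac{1-e^{-\tau(\mu-1)/\mu}}{k(\mu-1)}(\log n)^{1-\mu}$\\
\hline
Markov case & $A=0$ & $0<A<\infty$ & $A=\infty$\\
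\hline
\end{tabular}
\end{center}
\end{example}

\begin{example}\rm (Lacunary offspring distribution)
Let $\pr(N=2^{2^j})=2^{-2^j}$ for $j\in\nz$, with the remaining mass at $1$, and let the lifetimes be exponential. The law of $N$ belongs to no stable domain of attraction, but $L(x)=\log_2\log x+O(1)$ is slowly varying. Theorems \ref{main1} and \ref{main2} apply with $a_n(\tau)=\exp((\log n)^{e^\tau})$.
\end{example}

\begin{example}\rm (Random birth rates)
Let $\xi$ be a Poisson process with a random rate $W$ such that $\me(W)=\infty$ and $\ell(x):=x\,\me(1-e^{-W/x})$ is slowly varying. Then $L(x,t)=t\ell(x/t)$. Assumption A follows from concavity in $t$ and Potter's bounds, and $\theta$ is slowly varying by Lemma \ref{slow} below. Equation (\ref{malthus}) gives $\theta(x)\sim\ell(x\theta(x))$. In particular Theorem \ref{main3} applies if $\ell(x)\sim\kappa\log x$.
\end{example}

We do not claim convergence in the Skorohod topology, which is proved in \cite{mv} under the assumptions made there. Condition (\ref{gcond}) holds for exponential, gamma, Weibull and uniform lifetimes starting at $0$. It excludes lifetimes that are bounded away from $0$ or whose distribution function vanishes at $0$ faster than every power.

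\section{Proofs concerning the growth of the process}
Slow variation is not assumed in this section. Let $\rho_x$ be the measure on $(0,\infty)$ with distribution function $\rho_x(u):=L(x,u/\theta(x))$.

\begin{lemma}\label{compact}
There are constants $c_1,C_1>0$ such that, for large $x$,
\[
c_1(u^p\wedge u^q)\ \le\ \rho_x(u)\ \le\ C_1(u^p\vee u^q),
\]
the lower bound being valid for $u\le t_*\theta(x)$. Every sequence $x_n\to\infty$ has a subsequence along which $\rho_{x_n}$ converges vaguely on $[0,\infty)$ to a measure $\rho$. Every such limit has no atom at $0$, charges each interval $(0,u]$, and satisfies
\begin{equation}\label{bdef}
\int e^{-u}\rho(\dd u)=1\qquad\mbox{and}\qquad b:=\int ue^{-u}\rho(\dd u)\in(0,\infty).
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{malthus}), $\int_0^\infty e^{-u}\rho_x(u)\,\dd u=1$. Hence $\rho_x(1)\le e$, and $1\le C_0\rho_x(1)\int_0^\infty e^{-u}(1\vee u)^q\,\dd u$ by (\ref{doubling}). The bounds now follow from (\ref{doubling}), and the remaining statements from Helly's theorem and dominated convergence.
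\end{proof}

For $z\in[0,1]$ put $H_s(z):=\me(1-(1-z)^{\xi(s)})$, so that $H_s(z)=zL(1/z,s)$ for $z>0$. Since $H_s$ is non-decreasing and concave,
\begin{equation}\label{hbound}
H_s(z)\ \le\ (z\vee x^{-1})\,L(x,s),\qquad x\ge1.
\end{equation}
Define also $D(x,u):=x\,\me\big((1-(1-1/x)^{\xi(u/\theta(x))})^2\big)$.

\begin{lemma}\label{slow}
The following are equivalent, as $x\to\infty$.
\begin{enumerate}
\item[(i)] $\theta$ is slowly varying.
\item[(ii)] $L(x,u/\theta(x))-L(x/2,u/\theta(x))\to0$ for all $u>0$.
\item[(iii)] $D(x,u)\to0$ for all $u>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s:=u/\theta(x)$ and $z:=1/x$. Then $D(x,u)=x(2H_s(z)-H_s(2z-z^2))$, and $(1-z/2)H_s(2z)\le H_s(2z-z^2)\le H_s(2z)$ by concavity. Thus
\[
0\ \le\ D(x,u)-2\big(L(x,s)-L(x/2,s)\big)\ \le\ \rho_x(u)/x,
\]
so (ii) and (iii) are equivalent. With $c(x):=\theta(x)/\theta(x/2)\ge1$, integration gives
\[
\int_0^\infty e^{-u}D(x,u)\,\dd u\ =\ 2\Big(1-\int e^{-c(x)u}\rho_{x/2}(\dd u)\Big)+O(1/x).
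\]
As $D(x,u)$ is non-decreasing in $u$ and at most $\rho_x(u)$, the left side tends to $0$ if and only if (iii) holds. By Lemma \ref{compact} the right side tends to $0$ if and only if $c(x)\to1$. For the monotone function $\theta$ this is (i).
\end{proof}

For measurable $w:\rz\to[0,1]$ and $s\ge0$ define
\[
\Psi_sw(t)\ :=\ \me\Big(1-\prod_{i:\,\sigma_i>s}(1-w(t-\sigma_i))\Big)\qquad\mbox{and}\qquad\Phi w:=\Psi_0w.
\]
These operators are monotone and commute with translations. When the children are split into groups according to the age at which they are born, $\Phi w(t)$ is at least the corresponding expectation for any one group and at most the sum of these expectations.

For $y\in(0,1)$ let $v_y(t):=1-F(1-y,t)$ for $t\ge0$ and $v_y(t):=0$ for $t<0$. This function is non-decreasing, $v_y(0)=y$, and the branching property gives $v_y=y+(1-y)\Phi v_y$ on $[0,\infty)$. Every translate $V$ of $v_y$ therefore satisfies
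\begin{equation}\label{basic}
0\le V(t)-\Phi V(t)\le y\qquad\mbox{and}\qquad V(t)\ge H_s(V(t-s)),\qquad t\in\rz,\ s\ge0.
\end{equation}

\begin{lemma}\label{growth}
There are constants $C_2,K,z_0>0$ and $\delta\in(0,1)$ such that the following holds for all $y\in(0,1)$, all translates $V$ of $v_y$, and all $t\in\rz$, $s>0$ and integers $j\ge0$.
\begin{enumerate}
\item[a)] $\Psi_{2s}V(t)\le C_2\sum_{i\ge0}V(t-2^is)$.
\item[b)] If $z\ge z_0$ and $V(t)\le1/z$, then $V(t-jK/\theta(z))\le2^{-j}/z$.
\item[c)] If $\delta^jz\ge z_0$, $y\le1/z$ and $V(t)\le1/z$, then $V(t+j\delta/\theta(z))\le\delta^{-j}/z$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) For $i\ge1$, the children born at ages in $(2^is,2^{i+1}s]$ contribute at most
\[
H_{2^{i+1}s}(V(t-2^is))\ \le\ C_04^qH_{2^{i-1}s}(V(t-2^is))\ \le\ C_04^qV(t-2^{i-1}s),
\]
by (\ref{doubling}) and (\ref{basic}).

By Lemma \ref{compact} there are $K,\delta_0,z_0>0$ such that
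\begin{equation}\label{constants}
\rho_x(K)>2\qquad\mbox{and}\qquad\rho_x(2\delta_0)\le1/4\qquad\mbox{for all }x\ge z_0.
\end{equation}
Since $\theta$ is non-decreasing, b) and c) follow by iteration from the case $j=1$.

b) Put $s:=K/\theta(z)$. If $V(t-s)>1/(2z)$, then $V(t)\ge H_s(1/(2z))\ge\rho_z(K)/(2z)>1/z$.

c) Let $C_3:=C_2\sum_{i\ge0}2^{-\lfloor(2^i-1)\delta_0/K\rfloor}$ and $\delta:=\min\{\delta_0,3/(4+4C_3)\}$. Put $x:=\delta z$ and $s:=\delta_0/\theta(x)\ge\delta_0/\theta(z)$. By a) and b), $\Psi_{2s}V(t+s)\le C_3/z$. Now (\ref{basic}) and (\ref{hbound}) yield
\[
V(t+s)\ \le\ y+H_{2s}(V(t+s))+\frac{C_3}{z}\ \le\ \frac3{4x}+\frac14\big(V(t+s)\vee x^{-1}\big).
\]
Hence $V(t+s)\le1/x$, and $s\ge\delta/\theta(z)$.
\end{proof}

\section{Proofs concerning Theorems \ref{main1} and \ref{main2}}
In the next three lemmas $\theta$ is slowly varying and $V_n$ is a translate of $v_{y_n}$. For a locally uniformly bounded sequence of functions $\varphi_n$ we write
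\[
\overline\varphi(u):=\limsup_{n\to\infty,\,u'\to u}\varphi_n(u')\qquad\mbox{and}\qquad\underline\varphi(u):=\liminf_{n\to\infty,\,u'\to u}\varphi_n(u').
\]
We also write $\rho*\varphi(u):=\int\varphi(u-v)\rho(\dd v)$. The first lemma says that, away from its starting point, $V_n$ looks locally like an exponential function.

\begin{lemma}\label{profile}
Let $x_n\to\infty$ and $x_ny_n\to0$. For large $n$ there exists $r_n$ with $V_n(r_n-)\le1/x_n\le V_n(r_n+)$. For any such choice,
\[
x_nV_n(r_n+u/\theta(x_n))\ \to\ e^u
\]
locally uniformly in $u\in\rz$.
\end{lemma}
\begin{proof}
If $V_n\le1/x_n$ on $\rz$, then $V_n=0$ by Lemma \ref{growth} b), which is false. So $r_n$ exists. Put $\theta_n:=\theta(x_n)$ and $\varphi_n(u):=x_nV_n(r_n+u/\theta_n)$. By Lemma \ref{growth} b) and c), $\varphi_n(u)\le2^{1+u/K}$ for $u<0$, and the $\varphi_n$ are locally uniformly bounded. Part a) of that lemma gives
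\begin{equation}\label{tail}
\lim_{U\to\infty}\limsup_{n\to\infty}x_n\Psi_{U/\theta_n}V_n(r_n+u/\theta_n)\ =\ 0,\qquad u\in\rz.
\end{equation}
Pass to a subsequence along which $\rho_{x_n}\to\rho$ and $\varphi_n$ converges to a non-decreasing function $\varphi$ at its points of continuity. By (\ref{basic}), (\ref{tail}) and Lemma \ref{linear} in the appendix, $\rho*\underline\varphi\le\varphi\le\rho*\overline\varphi$ at these points. The functions $\underline\varphi$ and $\overline\varphi$ differ from $\varphi$ on a countable set, and $\rho$ has countably many atoms. Hence $\varphi=\rho*\varphi$ outside a countable set.

The support of $\rho$ contains arbitrarily small positive numbers, and $\int e^{-cv}\rho(\dd v)=1$ only for $c=1$. By Deny's theorem (see the appendix), $\varphi$ is a multiple of $e^u$. Since $\varphi(0-)\le1\le\varphi(0+)$, we get $\varphi(u)=e^u$. The convergence is locally uniform by monotonicity.
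\end{proof}

The lemma applies in particular to $x_n:=1/V_n(r_n)$ whenever $V_n(r_n)\to0$ and $y_n/V_n(r_n)\to0$.

\begin{lemma}\label{passage}
Let $x_n/n\to\infty$ and $T_n(z):=\inf\{t:v_{1/x_n}(t)\ge1/z\}$. Then $nv_{1/x_n}(T_n(n))\to1$. Any times $t_n$ with $nv_{1/x_n}(t_n)\to1$ satisfy $t_n\sim I_n:=\int_n^{x_n}\dd z/(z\theta(z))$.
\end{lemma}
\begin{proof}
Lemma \ref{profile} gives the first statement and $t_n=T_n(n)+o(1/\theta(n))$. By slow variation, $1/\theta(n)=O(I_n)$. Let $\varepsilon>0$. Since Lemma \ref{profile} holds for arbitrary sequences, there is $M\ge e$ such that
\[
1-\varepsilon\ \le\ \big(T_n(z)-T_n(ez)\big)\Big/\int_z^{ez}\frac{\dd x}{x\theta(x)}\ \le\ 1+\varepsilon\qquad\mbox{whenever }M\le z\le x_n/M.
\]
Sum over those $z\in\{n,en,e^2n,\ldots\}$ which are at most $x_n/M$. The remaining part of $T_n(n)$ is at most $T_n(x_n/M)$, which is $O(1/\theta(x_n))$ by Lemma \ref{growth} b). The remaining part of $I_n$ is also $O(1/\theta(x_n))$. Both are negligible, since $I_n\ge\log(x_n/n)/\theta(x_n)$.
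\end{proof}

The next lemma is the transfer result. It follows a solution from a time $r_n$, at which it is comparable with $V_n$, to a much later time $r_n'$.

\begin{lemma}\label{transfer}
Let $x_n\to\infty$, $x_ny_n\to0$ and $\rho_{x_n}\to\rho$. Put $\theta_n:=\theta(x_n)$ and define $b$ by (\ref{bdef}). Let $r_n,r_n'\in\rz$ satisfy
\[
x_nV_n(r_n)\to1/b,\qquad V_n(r_n')\to0,\qquad\theta(1/V_n(r_n'))/\theta_n\to\alpha\in(0,1).
\]
Let $w_n:\rz\to[0,1]$ be measurable. Suppose that there are constants $\lambda>0$ and $\gamma,B\ge0$ such that
\begin{enumerate}
\item[(i)] $w_n=c_n+(1-c_n)\Phi w_n$ on $[r_n,\infty)$, where $x_nc_n\to\lambda$;
\item[(ii)] $w_n(t)\le V_n(t+B/\theta_n)$ for all $t<r_n$ and all large $n$;
\item[(iii)] $w_n(r_n+u/\theta_n)/V_n(r_n+u/\theta_n)\to\gamma$ uniformly on bounded subsets of $(-\infty,0)$.
\end{enumerate}
Then $w_n(r_n')/V_n(r_n')\to(\gamma+\lambda)^\alpha$. Moreover (ii) holds, with a larger $B$, for all $t\le r_n'$.
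\end{lemma}
\begin{proof}
Put $g:=\gamma+\lambda$ and $W_n(t):=V_n(t+(\log g)/\theta_n)$. We show that $w_n$ is close to $W_n$, first shortly after $r_n$ and then all the way to $r_n'$. Write $t=r_n+u/\theta_n$ and
\[
\varphi_n(u):=x_nw_n(t),\qquad d_n(u):=|w_n(t)/W_n(t)-1|.
\]
By Lemma \ref{profile}, $x_nV_n(t)\to e^u/b$ locally uniformly, and (\ref{tail}) holds.

\vspace{2mm}
{\bf Step 1.} (Behaviour near $r_n$) Let $M_n(u):=1\vee\sup_{u'\le u}\varphi_n(u')$. This is finite, and by (ii) it is bounded in $n$, uniformly in $u<0$. Fix $U>\delta_0$, with $\delta_0$ as in (\ref{constants}), and let $0\le u\le U$. Split the children according to whether $\theta_n\sigma_i$ lies in $(0,\delta_0]$, $(\delta_0,U]$ or $(U,\infty)$. Use (\ref{hbound}) for the first two groups, and (ii) and (\ref{basic}) for the third. This gives
\[
\varphi_n(u)\ \le\ x_nc_n+\tfrac14M_n(u)+\rho_{x_n}(U)M_n(u-\delta_0)+x_nV_n(r_n+(U+B)/\theta_n).
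\]
Thus $M_n(u)\le C_UM_n(u-\delta_0)$ for a constant $C_U$ and large $n$. By induction, the $\varphi_n$ are locally uniformly bounded.

Put $\overline\psi(u):=\overline\varphi(u)-\gamma e^u/b$, and define $\underline\psi$ likewise. Both functions vanish on $(-\infty,0)$ by (iii). Recall that $\rho(\{0\})=0$ and that $e^u$ is invariant under convolution with $\rho$. Hence (i), (ii), (\ref{tail}) and Lemma \ref{linear} yield
\[
\overline\psi\le\lambda1_{[0,\infty)}+\rho*\overline\psi\qquad\mbox{and}\qquad\underline\psi\ge\lambda1_{(0,\infty)}+\rho*\underline\psi.
\]
We iterate these inequalities. Since $\rho^{*k}([0,u])\le e^{2u}(\int e^{-2v}\rho(\dd v))^k\to0$ as $k\to\infty$, we obtain
\[
\lambda R(u-)\ \le\ \underline\psi(u)\ \le\ \overline\psi(u)\ \le\ \lambda R(u),\qquad R(u):=\sum_{k\ge0}\rho^{*k}([0,u]).
\]
The probability measure $e^{-v}\rho(\dd v)$ is non-lattice and has mean $b$. By the key renewal theorem \cite[Section XI.1]{feller}, $e^{-u}R(u)\to1/b$ as $u\to\infty$. As $x_nW_n(t)\to ge^u/b$, it follows that
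\begin{equation}\label{window}
\lim_{U\to\infty}\limsup_{n\to\infty}\sup_{U\le u\le2U}d_n(u)\ =\ 0.
\end{equation}
Moreover $e^{-u}\overline\varphi(u)$ is bounded. So there is $B_1\ge B\vee\log g$, not depending on $U$, such that for every $U$ and large $n$
\begin{equation}\label{dominated}
w_n(t)\ \le\ V_n(t+B_1/\theta_n)\qquad\mbox{for all }u\le2U.
\end{equation}

{\bf Step 2.} (Two bounds valid up to $r_n'$) From now on $C$ denotes constants depending neither on $n$ nor on $U$, and $n$ is large. Fix $B'>0$. By Lemma \ref{profile} at $r_n'$ and slow variation, $\theta(1/V_n(t))\ge\alpha\theta_n/2$ whenever $t\le r_n'+B'/\theta_n$ and $V_n(t)>0$. With $\eta:=\alpha(\log2)/(2K)$, Lemma \ref{growth} b) gives
\begin{equation}\label{steep}
V_n(t-v/\theta_n)\ \le\ 2e^{-\eta v}V_n(t),\qquad v\ge0,\ t\le r_n'+B'/\theta_n.
\end{equation}
For $r_n\le t\le r_n'$ we have $\theta(1/W_n(t))\le2\theta_n$, so Lemma \ref{growth} c) gives
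\begin{equation}\label{harnack}
V_n(t+B_1/\theta_n)\ \le\ CW_n(t),\qquad r_n\le t\le r_n'.
\end{equation}
Since $\alpha<1$ and $\theta$ is slowly varying, $V_n(r_n')/V_n(r_n)\to\infty$. Therefore $u_n':=\theta_n(r_n'-r_n)\to\infty$.

\vspace{2mm}
{\bf Step 3.} (Propagation) Let $U\ge1$ be large, let $2U\le u\le u_n'$ and put $s:=(u-U)/\theta_n$. For finitely many numbers $z_i,z_i'\in[0,1]$, telescoping shows that
\[
\Big|\prod_i(1-z_i')-\prod_i(1-z_i)\Big|\ \le\ \sum_i|z_i'-z_i|\prod_{j<i}(1-z_j).
\]
We apply this to the children born up to age $s$. By (i) and (\ref{basic}),
\begin{eqnarray*}
|w_n(t)-W_n(t)|&\le&c_n+y_n+\Psi_sw_n(t)+\Psi_sW_n(t)\\
&&+\ \me\Big(\sum_{i:\,\sigma_i\le s}|w_n-W_n|(t-\sigma_i)\prod_{j<i}(1-W_n(t-\sigma_j))\Big).
\end{eqnarray*}
By (\ref{steep}), $c_n+y_n\le CW_n(r_n)\le Ce^{-\eta u}W_n(t)$. By (\ref{dominated}), both $\Psi_s$ terms are at most $\Psi_sV_n(t+B_1/\theta_n)$. By Lemma \ref{growth} a), (\ref{steep}) and (\ref{harnack}), this is at most $Ce^{-\eta(u-U)/2}W_n(t)\le Ce^{-\eta u/4}W_n(t)$. Thus
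\begin{equation}\label{recursion}
d_n(u)\ \le\ Ce^{-\eta u/4}+\int_{(0,u-U]}d_n(u-v)\,\pi(\dd v),
\end{equation}
where the measure $\pi$, which depends on $n$ and $u$, is
\[
\pi\ :=\ \frac1{W_n(t)}\,\me\Big(\sum_iW_n(t-\sigma_i)\prod_{j<i}(1-W_n(t-\sigma_j))\,\varepsilon_{\theta_n\sigma_i}\Big)
\]
and $\varepsilon_v$ is the unit mass at $v$. Its total mass is $\Phi W_n(t)/W_n(t)\le1$. For large $U$ we have $W_n(t)\ge1/x_n$, so (\ref{hbound}) and (\ref{constants}) give
\[
\pi((0,\delta_0])\ \le\ H_{\delta_0/\theta_n}(W_n(t))/W_n(t)\ \le\ 1/2.
\]
For $j\ge0$ let $\Delta_j<\infty$ be the supremum of $d_n$ over $[U,(2U+j\delta_0)\wedge u_n']$. For $j\ge1$ put $e_j:=Ce^{-\eta(2U+(j-1)\delta_0)/4}$. By (\ref{recursion}),
\[
\Delta_j\ \le\ \max\{\Delta_{j-1},\,e_j+(\Delta_j+\Delta_{j-1})/2\},
\]
and hence $\Delta_j\le\Delta_{j-1}+2e_j$. Summing over $j$ and using (\ref{window}), we find
\[
\lim_{U\to\infty}\limsup_{n\to\infty}\sup_{U\le u\le u_n'}d_n(u)\ =\ 0.
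\]
In particular $w_n(r_n')\sim W_n(r_n')$, and $W_n(r_n')/V_n(r_n')\to g^\alpha$ by Lemma \ref{profile} at $r_n'$. Finally, for a suitable fixed $U$ we have $w_n\le2W_n$ on $[r_n+U/\theta_n,r_n']$. Together with (\ref{dominated}) and (\ref{steep}) this extends (ii) to all $t\le r_n'$.
\end{proof}

\begin{proof} (of Theorem \ref{main1} and Theorem \ref{main2})
Clearly (ii) implies (iii). Parts 1 to 3 show that (i) implies (ii), the additional statements of Theorem \ref{main1}, and Theorem \ref{main2}. Part 4 shows that (iii) implies (i).

\vspace{2mm}
{\bf Part 1.} (A common reference function) Let $\theta$ be slowly varying. Constants $a_n(\tau)$ as in (\ref{clock}) exist because $\theta$ is continuous and unbounded, and they satisfy $a_n(\tau)/n\to\infty$. Lemma \ref{passage} provides the times $t_n(\tau)$ and proves (\ref{times}).

Fix $0=\tau_0<\tau_1<\cdots<\tau_k$. For $1\le i\le k$ write $t_i:=t_n(\tau_i)$, $a_i:=a_n(\tau_i)$ and $\alpha_i:=e^{\tau_{i-1}-\tau_i}$, and put $t_0:=0$, $a_0:=n$. Note that $a_{i-1}/a_i\to0$. It suffices to prove convergence along subsequences on which each $\rho_{a_i}$, $1\le i\le k$, has a limit. Let $b_i$ be the corresponding constants (\ref{bdef}).

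Put $y_n:=a_k^{-2}$. By Lemma \ref{profile} there is a translate $V_n$ of $v_{y_n}$ with $nV_n(0)\to1$, and there are $r_{n,i}$ with $a_iV_n(r_{n,i})\to1/b_i$. Apply Lemma \ref{transfer} to $w_n(t):=v_{1/a_i}(t-r_{n,i})$, with $x_n=a_i$, $\lambda=1$, $\gamma=B=0$ and $r_n'=u/\theta(n)$. It shows that
\[
nv_{1/a_i}(-r_{n,i}+u/\theta(n))\ \to\ e^u,\qquad u\in\rz.
\]
By (\ref{clock}) and monotonicity, $t_i=-r_{n,i}+o(1/\theta(n))$. Consequently
\begin{equation}\label{aligned}
a_iV_n(-t_i)\ \to\ 1/b_i,\qquad1\le i\le k.
\end{equation}
In particular $0<t_1<\cdots<t_k$ for large $n$.

\vspace{2mm}
{\bf Part 2.} (Joint Laplace transforms) To record the genealogy we use $m\in\nz$ colours. For $1\le i<k$, each individual born after $t_i$ to a mother born no later than $t_i$ draws an $i$th colour uniformly from $\{1,\ldots,m\}$ and passes it to all its descendants. All draws are independent of each other and of the process. Class $1$ consists of the individuals born in $[0,t_1]$, and class $i\ge2$ of those born in $(t_{i-1},t_i]$. A member of class $i$ carries a word $\omega$ of $i-1$ colours, which is the empty word $\emptyset$ for $i=1$. Let $Y_\omega$ be the number of members of class $i$ with word $\omega$.

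Choose constants $\lambda_\omega>0$, and give each such individual the weight $\lambda_\omega/a_i$. Individuals born after $t_k$ have weight $0$. For a word $\omega$ of length $i-1$, consider a family founded at time $-t$ by an individual whose first $i-1$ colours are $\omega$, any further colours being drawn afresh. Give the weight $\lambda_\omega/a_i$ to all its members born up to time $t_i$, and the weights just defined to the later ones. Let $1-w_\omega(t)$ be the expectation of the product of $(1-\mbox{weight})$ over this family. By the branching property,
\[
w_\omega\ =\ \frac{\lambda_\omega}{a_i}+\Big(1-\frac{\lambda_\omega}{a_i}\Big)\Phi w_\omega\quad\mbox{on }[-t_i,\infty).
\]
On $(-\infty,-t_i)$ we have $w_\omega=m^{-1}\sum_{l=1}^mw_{\omega l}$ if $i<k$, and $w_\omega=0$ if $i=k$. Define recursively
\[
g_\omega:=\lambda_\omega\quad(i=k),\qquad g_\omega:=\lambda_\omega+\frac1m\sum_{l=1}^mg_{\omega l}^{\alpha_{i+1}}\quad(i<k).
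\]
We claim, for $i=k,k-1,\ldots,1$, that $w_\omega\le V_n(\cdot+B/\theta(n))$ on $(-\infty,-t_{i-1}]$ for some constant $B$, and that
\[
\frac{w_\omega(-t_{i-1}+u_n/\theta(n))}{V_n(-t_{i-1}+u_n/\theta(n))}\ \to\ g_\omega^{\alpha_i}\qquad\mbox{for every bounded sequence }(u_n).
\]
All $\theta(a_i)$ are of the order of $\theta(n)$. So the claim for $i+1$ provides conditions (ii) and (iii) of Lemma \ref{transfer} for $w_\omega$, with $x_n=a_i$, $r_n=-t_i$, $\lambda=\lambda_\omega$ and $\gamma=g_\omega-\lambda_\omega$. For $i=k$ these conditions are trivial. By (\ref{aligned}), that lemma applies with $r_n'=-t_{i-1}+u_n/\theta(n)$ and $\alpha=\alpha_i$, and it gives the claim for $i$.

The case $i=1$ shows that $nw_\emptyset(0)\to g_\emptyset^{\alpha_1}$. For the population with $n$ ancestors we conclude that
\begin{equation}\label{laplace}
\me\Big(\prod_{i=1}^k\prod_{|\omega|=i-1}(1-\lambda_\omega/a_i)^{Y_\omega}\Big)\ =\ (1-w_\emptyset(0))^n\ \to\ \exp(-g_\emptyset^{\alpha_1}).
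\end{equation}

{\bf Part 3.} (Identification of the limits) Let $S_1,\ldots,S_k$ be independent subordinators with Laplace exponents $\lambda^{\alpha_1},\ldots,\lambda^{\alpha_k}$, and realize $X_{\tau_i}$ as $S_i(X_{\tau_{i-1}})$. The population at time $\tau_i$ is the interval $[0,X_{\tau_i}]$, and the descendants at time $\tau_i$ of a point $x$ at time $\tau_{i-1}$ form the interval $(S_i(x-),S_i(x))$. Bertoin and Le Gall \cite{blg} proved the following. If $d$ independent uniform points of $[0,X_{\tau_k}]$ are grouped according to their ancestors at the times $\tau_i$, $1\le i<k$, then the resulting partitions are distributed as the Bolthausen--Sznitman coalescent at the times $\tau_k-\tau_i$.

For $1\le i<k$ give each jump of $S_{i+1}$ an independent uniform $i$th colour, inherited by all descendants. For $|\omega|=i-1$ let $X^\omega$ be the measure of the set of points at time $\tau_i$ with word $\omega$. Given the coloured population up to time $\tau_i$, the variables $X^{\omega l}$ are independent, with Laplace transforms $\exp(-X^\omega\lambda^{\alpha_{i+1}}/m)$. Hence $\me(\exp(-\sum_\omega\lambda_\omega X^\omega))=\exp(-g_\emptyset^{\alpha_1})$, and (\ref{laplace}) shows that
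\begin{equation}\label{joint}
(Y_\omega/a_{|\omega|+1})_\omega\ \to\ (X^\omega)_\omega\qquad\mbox{in distribution.}
\end{equation}
Take $m=1$. Then $Z^{(n)}_{t_i}$ is the sum of the sizes of the classes $1,\ldots,i$. Since $a_{i-1}/a_i\to0$, statement (ii) follows.

For Theorem \ref{main2} let $\tau=\tau_k$ and let $m$ be arbitrary. With probability tending to $1$ all $d$ sampled individuals belong to class $k$. Since $X_{\tau_k}>0$ almost surely, (\ref{joint}) shows that their words converge jointly in distribution to the words of $d$ uniform points of $[0,X_{\tau_k}]$. Two members of class $k$ with a common ancestor born after $t_i$ have the same $i$th colour. Without such an ancestor their $i$th colours agree with conditional probability $1/m$. So the partitions by colour coincide with the genealogical partitions, for all $i<k$, except on an event of probability at most $kd^2/m$. The same is true in the limiting model. Letting $m\to\infty$ proves Theorem \ref{main2}.

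\vspace{2mm}
{\bf Part 4.} (Necessity of slow variation) Let $\alpha$, $t_n$ and $a_n$ be as in (iii). Since $Z^{(n)}_{t_n}\ge n$ and the $\alpha$-stable law charges every neighbourhood of $0$, we have $a_n/n\to\infty$. The convergence in (iii) means that $nv_{\lambda/a_n}(t_n)\to\lambda^\alpha$ for all $\lambda>0$. Put $y:=1/a_n$ and $V:=v_y$. Then
\[
n\,\me\big((1-(1-y)^{Z_{t_n}})^2\big)\ =\ n\big(2v_y(t_n)-v_{2y-y^2}(t_n)\big)\ \to\ 2-2^\alpha.
\]
For $s>0$, count only the families of the children that the ancestor bears up to age $s$, each during a period $t_n-s$ from its foundation. Jensen's inequality, applied conditionally on $\xi$, gives
\[
\me\big((1-(1-y)^{Z_{t_n}})^2\big)\ \ge\ \me\big((1-(1-V(t_n-s))^{\xi(s)})^2\big).
\]
Fix $j\in\nz$. For large real $z$ let $n:=\lfloor\delta^jz/2\rfloor$ and $s:=j\delta/\theta(z)$. Then $y\le1/z$ and $V(t_n)>\delta^{-j}/z$, so $V(t_n-s)>1/z$ by Lemma \ref{growth} c). Therefore
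\[
\limsup_{z\to\infty}D(z,j\delta)\ \le\ 2\delta^{-j}(2-2^\alpha).
\]
The left side does not depend on $\alpha$, and $\alpha$ can be taken arbitrarily close to $1$. As $j$ is arbitrary, $D(z,u)\to0$ for all $u>0$. By Lemma \ref{slow}, $\theta$ is slowly varying.
\end{proof}

\section{Proofs concerning Theorem \ref{main3}}
\begin{proof} (of Theorem \ref{main3})
Assume (ii). Then $\theta$ is slowly varying. By Lemma \ref{passage} with $x_n=n^{e^\tau}$, the time at which $v_{1/x_n}$ first reaches $1/n$ converges to $\tau/\kappa$. Fix $t>0$ and $0<\tau_-<\kappa t<\tau_+$. For large $n$ it follows that $v_y(t)<1/n$ for $y=n^{-e^{\tau_+}}$ and $v_y(t)\ge1/n$ for $y=n^{-e^{\tau_-}}$. The map $y\mapsto v_y(t)$ is continuous and strictly increasing. So $a_n(t)$ is well defined and $\log a_n(t)\sim e^{\kappa t}\log n$. The pair $t$, $a_n(t)$ satisfies (\ref{clock}) with $\tau=\kappa t$. Theorems \ref{main1} and \ref{main2} now give (i) and the remaining assertions.

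Assume (i). Fix $t>0$ and write $a_n:=a_n(t)$, $\alpha:=\alpha(t)$ and $V:=v_{1/a_n}$. Then $nV(t)\to1$. Norming constants for an $\alpha$-stable limit are regularly varying with index $1/\alpha$, so $\log a_n\sim\alpha^{-1}\log n$.

We first show that $\alpha(t)\to1$ as $t\to0$. For $t=1$, Lemma \ref{growth} b) with $z=n/2$ yields $1/a_n=V(0)\le2^{-\lfloor\theta(n/2)/K\rfloor}\,2/n$. Hence $\theta(x)=O(\log x)$ as $x\to\infty$. For general $t$ let $j:=\lceil t\theta(a_n)/\delta\rceil$. By Lemma \ref{growth} c) with $z=a_n$, either $\delta^ja_n<z_0$ or $V(t)\le\delta^{-j}/a_n$. In both cases $a_n/n=O(\delta^{-j})$. Thus $\log(a_n/n)\le Ct\log a_n+O(1)$ with $C$ independent of $t$, that is, $1-\alpha(t)\le Ct$.

So condition (iii) of Theorem \ref{main1} holds, and $\theta$ is slowly varying. By Lemma \ref{passage}, $\int_n^{a_n}\dd z/(z\theta(z))\to t$. This integral lies between $\log(a_n/n)/\theta(a_n)$ and $\log(a_n/n)/\theta(n)$. Since $\theta$ is monotone and $\log a_{n+1}\sim\log a_n$, we obtain
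\[
\frac{1-\alpha(t)}{t}\ \le\ \liminf_{x\to\infty}\frac{\theta(x)}{\log x}\ \le\ \limsup_{x\to\infty}\frac{\theta(x)}{\log x}\ \le\ \frac{1-\alpha(t)}{t\,\alpha(t)}.
\]
Both limits are therefore positive and finite. Letting $t\to0$ shows that they are equal.
\end{proof}

\begin{proof} (of Corollary \ref{bh})
a) Iterating (\ref{gcond}) gives (\ref{doubling}). The difference in Lemma \ref{slow} (ii) equals $\rho_x(u)(1-L(x/2)/L(x))$, and $\rho_x(u)$ is bounded away from $0$ and $\infty$ by Lemma \ref{compact}. So $\theta$ is slowly varying if and only if the monotone function $L$ is.

b) List the deaths in chronological order, breaking ties by a rule that does not use the offspring numbers of the individuals concerned. The corresponding offspring numbers $N_1,N_2,\ldots$ are independent copies of $N$, where independent copies are appended if the population dies out. If $Z_t^{(n)}<\infty$ and $j$ deaths have occurred by time $t$, then $Z_t^{(n)}=n+N_1+\cdots+N_j$. Since $\me(N)=\infty$, the strong law of large numbers shows that $\sup_jj/(n+N_1+\cdots+N_j)\to0$ in probability. So the proportion of living individuals tends to $1$, uniformly over all $t$ with $Z_t^{(n)}<\infty$.

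c) By Karamata's Abelian theorem \cite[Theorem 1.7.1$'$]{bgt}, equation (\ref{malthus}) gives $\Gamma(1+\beta)L(x)G(1/\theta(x))\to1$ as $x\to\infty$. Both statements follow from the regular variation of $G$.
\end{proof}

\section{Appendix}
We have used the following form of Deny's theorem \cite{deny}, see also \cite{rs}. Let $\rho$ be a Radon measure on $\rz$ whose support generates a dense subgroup. Let $\varphi\ge0$ be locally integrable with $\varphi=\rho*\varphi$ almost everywhere. Then $\varphi$ is almost everywhere equal to a mixture of those exponentials $e^{cu}$ for which $\int e^{-cv}\rho(\dd v)=1$.

The last lemma shows that slow variation of $\theta$ makes the operator $\Phi$ asymptotically linear on the time scale $1/\theta$.

\begin{lemma}\label{linear}
Let $\theta$ be slowly varying, let $x_n\to\infty$ and $\rho_{x_n}\to\rho$, and put $\theta_n:=\theta(x_n)$. Let $U>0$ with $\rho(\{U\})=0$, and let $h_n:[0,U]\to[0,\infty)$ be measurable and uniformly bounded. Put
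\[
J_n\ :=\ 1-\prod_{i:\,\theta_n\sigma_i\le U}\big(1-h_n(\theta_n\sigma_i)/x_n\big).
\]
Then
\[
\int_{(0,U]}\underline h\,\dd\rho\ \le\ \liminf_{n\to\infty}x_n\me(J_n)\ \le\ \limsup_{n\to\infty}x_n\me(J_n)\ \le\ \int_{(0,U]}\overline h\,\dd\rho.
\]
\end{lemma}
\begin{proof}
Suppose first that $h_n=h=\sum_lc_l1_{[0,u_l]}$ is a fixed non-negative step function, with real $c_l$ and with $u_l\in(0,U]$ not atoms of $\rho$. Put $Q_n:=\xi(U/\theta_n)/x_n$ and $J_{n,l}:=1-(1-1/x_n)^{\xi(u_l/\theta_n)}$. By Bonferroni's inequalities, both $J_n$ and $\sum_lc_lJ_{n,l}$ differ from $\sum_lc_l\xi(u_l/\theta_n)/x_n$ by at most a constant times $Q_n^2$. Both are also bounded. Therefore
\[
\Big|J_n-\sum_lc_lJ_{n,l}\Big|\ \le\ C(1\wedge Q_n)^2\ \le\ 4C\big(1-(1-1/x_n)^{\xi(U/\theta_n)}\big)^2.
\]
The expectation of the right side is $4CD(x_n,U)/x_n=o(1/x_n)$ by Lemma \ref{slow}. Since $x_n\me(J_{n,l})=\rho_{x_n}(u_l)\to\rho((0,u_l])$, we get $x_n\me(J_n)\to\int_{(0,U]}h\,\dd\rho$.

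In the general case, partition $[0,U]$ at finitely many points that are not atoms of $\rho$, and let $\varepsilon>0$. For large $n$, $h_n$ is bounded above by the step function whose value on each interval is $\varepsilon$ plus the maximum of $\overline h$ over the closed interval. As $\varepsilon$ and the mesh tend to $0$, these step functions converge boundedly to $\overline h$, because $\overline h$ is upper semicontinuous. Since $J_n$ is monotone in $h_n$, this proves the upper bound. The lower bound follows in the same way, using minima of $\underline h$ and taking positive parts.
\end{proof}

\end{document}
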